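\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35truemm, left=30truemm, right=30truemm]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\BAut}{\operatorname{BAut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Reciprocal Kirchberg Algebras and Embeddings of $\OO_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Sogabe's theorem that the locally trivial bundles of two reciprocal Kirchberg algebras $A$ and $B$ are in natural bijection.
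Both automorphism groups act on a space of unital embeddings $\OO_2\to A\otimes B$, and both orbit maps are weak homotopy equivalences.
It follows that $\BAut(A)$ and $\BAut(B)$ have the same weak homotopy type.
No KK-theory of $C(X)$-algebras is needed.
\end{abstract}
\tableofcontents

\section{Introduction}
Locally trivial bundles of C*-algebras with fiber $A$ over a finite CW-complex $X$ are classified by the homotopy set $[X,\BAut(A)]$.
Quite different fibers can lead to the same classification problem.
After M. Dadarlat's work \cite{D2} on bundles of Cuntz algebras, T. Sogabe \cite{S2} found a bijection between the bundles of $\OO_n$ and those of $\mathbb{M}_{n-1}(\OO_\infty)$.
In \cite{S} he explained this example by the following notion.
Here $C_A$ is the mapping cone of the unital map $\C\to A$, and $D(-)$ is the Spanier--Whitehead K-dual \cite{KS}.

\begin{dfn}[{\cite[Def. 1.1]{S}}]
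A pair $A, B$ of unital UCT Kirchberg algebras with finitely generated K-groups is reciprocal when $B\sim_{KK}D(C_A)$ and $A\sim_{KK}D(C_B)$.
\end{dfn}

The main theorem of \cite{S} (Thm. 1.9 there) gives a natural bijection $[X,\BAut(A)]\to[X,\BAut(B)]$ for every reciprocal pair and every finite CW-complex $X$.
Its proof first constructs duals of $C(X)$-algebras cell by cell, and then checks well-definedness, injectivity and surjectivity in the triangulated category $KK_X$.
It relies on the Kirchberg--Gabe theorem \cite{G} and on Dadarlat's theorem on fiberwise KK-equivalence \cite{D3}.
Later work has related reciprocality to duality of extensions \cite{PS} and to Cuntz--Krieger algebras \cite{MS}, and \cite{Ka} prepares an equivariant version.
We are not aware of a second proof of the bijection.

We prove it here, in a stronger form, by an argument that takes place in a single fiber.

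\begin{thm}[{Thm. \ref{main}}]\label{intro}
For every reciprocal pair $A,B$ there are a space $W$ and weak homotopy equivalences
\[\BAut(A)\longleftarrow W\longrightarrow\BAut(B).\]
In particular, for every CW-complex $X$ there is a bijection
\[R_{A,B}:[X,\BAut(A)]\to[X,\BAut(B)]\]
which is natural in $X$, and $R_{B,A}=R_{A,B}^{-1}$.
\end{thm}

The idea is that a unital embedding $t:\OO_2\to A\otimes B$ trivializes the class $[1_A\otimes 1_B]_0$.
It therefore lifts $[1_B]_0$ to $K_0(C_A\otimes B)$ and, at the same time, lifts $[1_A]_0$ to $K_0(C_B\otimes A)$.
For suitable $t$, which we call nondegenerate, these lifts implement the two dualities in the definition of reciprocality.
The groups $\Aut(A)$ and $\Aut(B)$ have commuting actions on the space $T^\times$ of nondegenerate embeddings.

\begin{thm}[{Thm. \ref{orbit}}]\label{intro2}
The space $T^\times$ is nonempty, and for $t\in T^\times$ the two orbit maps $\Aut(A)\to T^\times\leftarrow\Aut(B)$ are weak homotopy equivalences.
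\end{thm}

Thm. \ref{intro} follows by taking for $W$ the Borel construction of $T^\times$.

\begin{rem}
Besides the UCT and the Kirchberg--Phillips theory, the one substantial input is Dadarlat's description of $[X,\End(A)]$ and $[X,\Aut(A)]$ for a single Kirchberg algebra \cite{D4}, which is also a preliminary in \cite{S}.
We need it only for points and spheres.
No result of \cite{S} is assumed in the proof, but we borrow one step from there: normalizing a duality class by a fact on abelian groups (Prop. \ref{group}).
That fact is due to Sogabe, who proves it through normal forms for elements of $p$-groups; we give a short proof.
His duality theorem for bundles \cite[Thm. 1.7]{S} is bypassed, not reproved.
\end{rem}

\begin{rem}
For finite $X$ our bijection is the one constructed in \cite{S} (Prop. \ref{compare}).
Thus Thm. \ref{intro} also answers two questions raised there: whether $R_{B,A}=R_{A,B}^{-1}$ \cite[Question 5.4]{S}, and whether the based homotopy sets are in bijection \cite[Rem. 1.10]{S}.
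\end{rem}

\noindent{\bf Organization}
Sec. \ref{pre} collects the quoted results.
We prove Thm. \ref{intro2} in Sec. \ref{emb} and Thm. \ref{intro} in Sec. \ref{constr}, and the appendix contains the proof of Prop. \ref{group}.
The remaining parts are supplements.
Sec. \ref{comp} compares the two constructions of $R_{A,B}$, and Sec. \ref{hg} gives short proofs of the results of \cite{S} on the homotopy groups of $\Aut(A)$.

\section{Preliminaries}\label{pre}
\subsection{Notation}
All C*-algebras are separable and nuclear.
We put $S=C_0(0,1)$, $SD=S\otimes D$, $K^0(D)=KK(D,\C)$ and $K^1(D)=KK(D,S)$.
The unit of $KK(D,D)$ is $I_D$, and $x_*$ is the map on K-theory induced by a KK-class $x$.
Spaces of $*$-homomorphisms carry the point-norm topology, and $\End(A)$ is the monoid of unital endomorphisms of $A$.

For a unital algebra $D$ let
\[C_D=\{f\in C([0,1],D)\;|\;f(0)=0,\ f(1)\in\C1\},\qquad 0\to SD\xrightarrow{\iota}C_D\xrightarrow{e_D}\C\to0,\]
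where $e_D$ is evaluation at $1$.
The six-term sequences of this extension give
\begin{equation}\label{quot}
K_0(D)/\langle[1_D]_0\rangle\cong K_1(C_D),\qquad K^0(C_D)/\langle KK(e_D)\rangle\cong K^1(D).
\end{equation}
A unital map $\varphi:D\to E$ induces $C\varphi:C_D\to C_E$.

Two $*$-homomorphisms $\varphi,\psi:D\to F$ that agree modulo an ideal $J$ form a Cuntz pair, with class $\langle\varphi,\psi\rangle\in KK(D,J)$ \cite[Sec. 17.6]{B}.
This class is compatible with precomposition and with tensoring by an identity map, and its image in $KK(D,F)$ is $KK(\varphi)-KK(\psi)$.

\subsection{Kirchberg algebras}
We use the following standard facts.
\begin{itemize}
\item[(K1)] Between UCT algebras, every isomorphism of K-groups is induced by a KK-equivalence, and every KK-class inducing an isomorphism is invertible \cite[Sec. 23.10]{B}.
\item[(K2)] A unital endomorphism of a unital Kirchberg algebra with invertible KK-class is asymptotically unitarily equivalent to an automorphism, hence homotopic to an automorphism \cite{Ph}, \cite[Chap. 8]{Ro}.
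\item[(K3)] Kirchberg algebras absorb $\OO_\infty$. For every unital $\OO_\infty$-absorbing algebra $E$, the map $\pi_0(U(E))\to K_1(E)$ is bijective \cite[Lem. 2.1.7]{Ph}.
\item[(K4)] A tensor product of two Kirchberg algebras is a Kirchberg algebra. A unital Kirchberg algebra with $[1]_0=0$ contains $\OO_2$ unitally \cite[Chap. 4]{Ro}.
\end{itemize}

\subsection{Spanier--Whitehead duality}
Algebras $C$ and $B$ are K-dual if there are $\mu\in KK(\C,C\otimes B)$ and $\nu\in KK(B\otimes C,\C)$ satisfying the unit--counit identities \cite[Def. 2.1]{KS}.
The relation is symmetric and invariant under KK-equivalence.
For any $\mu\in K_0(C\otimes B)$ and any $E$, consider
\[\sigma_\mu:KK(C,E)\to K_0(E\otimes B),\qquad \sigma_\mu(x)=(x\otimes I_B)_*\mu.\]
We call $\mu$ \emph{nondegenerate} if $\sigma_\mu$ is bijective for every $E$.
A duality class $\mu$ is nondegenerate, the inverse of $\sigma_\mu$ being the product with $\nu$.
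In particular $K^i(C)\cong K_i(B)$ for K-dual algebras.
For $\kappa\in KK(B,B)$ and a $*$-homomorphism $\gamma:C\to C$, associativity of the Kasparov product gives
\begin{equation}\label{nat}
\sigma_{(KK(\gamma)\otimes\kappa)_*\mu}=(I_E\otimes\kappa)_*\circ\sigma_\mu\circ\gamma^*.
\end{equation}

To normalize a duality class we need the following fact, which is proved in the appendix.
\begin{prop}[{cf. \cite[Prop. 1.5]{S}}]\label{group}
Two elements $g_1,g_2$ of a finitely generated abelian group $G$ with $G/\langle g_1\rangle\cong G/\langle g_2\rangle$ lie in the same $\Aut(G)$-orbit.
\end{prop}

\subsection{Homotopy set $[X,\End(A)]$}
We regard a map $\alpha:X\to\End(A)$ as a unital $*$-homomorphism $A\to C(X)\otimes A$, and write $l$ for the constant map $\id_A$.

\begin{thm}[{Dadarlat \cite[Thm. 4.6, Prop. 5.8]{D4}}]\label{dad}
The following hold for every unital Kirchberg algebra $A$ and every compact metrizable space $X$.
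\begin{enumerate}
\item The map $\chi:[X,\End(A)]\to KK(C_A,SC(X)\otimes A)$, $\chi[\alpha]=\langle C\alpha,Cl\rangle$, is bijective.
\item The map $[X,\Aut(A)]\to[X,\End(A)]$ is injective, and its image is the group of invertible elements of this monoid.
\end{enumerate}
\end{thm}

\section{The reciprocal algebras and embeddings of $\OO_2$}\label{emb}
In Sec. \ref{emb} and \ref{bundles} we fix a reciprocal pair $A,B$.
Let $T$ be the space of unital $*$-homomorphisms $\OO_2\to A\otimes B$.
The monoids $\End(A)$ and $\End(B)$ have commuting continuous actions on $T$, given by
\[\alpha t=(\alpha\otimes\id_B)\circ t,\qquad\beta t=(\id_A\otimes\beta)\circ t.\]

\subsection{The homotopy set $[X,T]$}
Let $s_1,s_2$ be the generators of $\OO_2$.
Since $K_*(\OO_2)=0$, there is a unique $\omega\in K_0(C_{\OO_2})$ with $(e_{\OO_2})_*\omega=1$.
Fix a unital map $t:\OO_2\to E$.
As is well known,
\[t'\longmapsto u=t(s_1)t'(s_1)^*+t(s_2)t'(s_2)^*\]
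is a homeomorphism from the space of unital maps $\OO_2\to E$ onto $U(E)$; the inverse is given by $t'(s_i)=u^*t(s_i)$.

\begin{lem}\label{hol}
The usual isomorphism $K_0(SE)\cong K_1(E)$ sends $\langle Ct',Ct\rangle_*\omega$ to $[u]_1$.
\end{lem}
\begin{proof}
Let $Q=\{(f,g)\in C_E\oplus C_E\;|\;f(1)=g(1)\}$, a split extension of the diagonal copy of $C_E$ by $SE\oplus0$.
By definition, $\langle Ct',Ct\rangle_*$ is $(Ct',Ct)_*$ followed by the resulting projection $K_0(Q)\to K_0(SE)$.
This projection is induced by the $*$-homomorphism $Q\to SE$ which runs through $f$ and then backwards through $g$.
Indeed, that map is homotopic to the identity on $SE\oplus 0$, and on the diagonal it factors through the contractible algebra $C_0((0,1],E)$.

Define isometries and projections by
\[\xi(r)=(\sqrt{1-r},\ \sqrt r\,s_1,\ \sqrt r\,s_2)^*\in\mathbb{M}_{3,1}(\OO_2),\qquad p(r)=\xi(r)\xi(r)^*\qquad(0\le r\le1).\]
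Then $p(0)=\operatorname{diag}(1,0,0)$ and $p(1)=\operatorname{diag}(0,1,1)$, so $\omega=[p]_0-[p(0)]_0$.
Hence $\langle Ct',Ct\rangle_*\omega=[q]_0-[p(0)]_0$, where the loop $q$ runs through $t'(p)$ and then backwards through $t(p)$.
Since $t'(\xi(1))=t(\xi(1))u$, we may run through $t'(\xi)$ and then backwards through $t(\xi)u$.
This is a continuous path of isometries from $\xi(0)$ to $\xi(0)u$ with range projection $q$.
So $[q]_0-[p(0)]_0$ is the class corresponding to $[u]_1$ (see \cite[Thm. 8.2.2]{B}).
\end{proof}

A map $\tau:X\to T$ is the same as a unital map $\OO_2\to C(X)\otimes A\otimes B$.
Applying Lem. \ref{hol} and (K3) to $E=C(X)\otimes A\otimes B$, we obtain the following.

\begin{cor}\label{delta}
For $t\in T$ and a compact metrizable space $X$, the map
\[\Delta_t:[X,T]\to K_0(SC(X)\otimes A\otimes B),\qquad\Delta_t[\tau]=\langle C\tau,Ct\rangle_*\omega,\]
is bijective.
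\end{cor}

\subsection{Nondegenerate embeddings}
The algebra $C_A\otimes B$ consists of the paths in $A\otimes B$ from $0$ to $1\otimes B$.
Thus it contains $C_{A\otimes B}$, and so does $C_B\otimes A$ after flipping the factors.
For $t\in T$, let
\[\mu_t\in K_0(C_A\otimes B),\qquad\mu'_t\in K_0(C_B\otimes A)\]
be the two images of $(Ct)_*\omega$.
They depend only on the path component of $t$, and
\begin{equation}\label{eqv}
\mu_{\alpha\beta t}=(C\alpha\otimes\beta)_*\mu_t,\qquad\mu'_{\alpha\beta t}=(C\beta\otimes\alpha)_*\mu'_t
\end{equation}
for $\alpha\in\End(A)$ and $\beta\in\End(B)$.
Put
\[T_A=\{t\in T\;|\;\mu_t\text{ is nondegenerate}\},\qquad T_B=\{t\in T\;|\;\mu'_t\text{ is nondegenerate}\}.\]
Both sets are unions of path components.
By \eqref{nat} and \eqref{eqv}, both are invariant under $\Aut(A)\times\Aut(B)$.

\begin{lem}\label{exist}
The sets $T_A$ and $T_B$ are nonempty.
\end{lem}
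\begin{proof}
By symmetry it suffices to treat $T_A$.
Since $C_A$ and $B$ are K-dual, there is a nondegenerate $\mu\in K_0(C_A\otimes B)$.
Put $g=(e_A\otimes\id_B)_*\mu=\sigma_\mu(KK(e_A))$.
By \eqref{quot} and the duality of $A$ and $C_B$,
\[K_0(B)/\langle g\rangle\cong K^0(C_A)/\langle KK(e_A)\rangle\cong K^1(A)\cong K_1(C_B)\cong K_0(B)/\langle[1_B]_0\rangle.\]
So Prop. \ref{group} and (K1) give an invertible $\kappa\in KK(B,B)$ with $\kappa_*g=[1_B]_0$.
The class $(I_{C_A}\otimes\kappa)_*\mu$ is nondegenerate by \eqref{nat}.
Replacing $\mu$ by it, we may assume $g=[1_B]_0$.

Now consider the exact sequence
\[K_0(SA\otimes B)\xrightarrow{\iota_*}K_0(C_A\otimes B)\xrightarrow{(e_A\otimes\id_B)_*}K_0(B)\to K_0(A\otimes B),\]
whose last map is induced by $b\mapsto1\otimes b$.
It shows $[1_{A\otimes B}]_0=0$, so by (K4) there is some $t\in T$.
Both $\mu$ and $\mu_t$ map to $[1_B]_0$, so $\mu-\mu_t$ is in the image of $\iota_*$.
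By Cor. \ref{delta} for a point, there is $t'\in T$ with
\[\mu-\mu_t=\iota_*\Delta_t[t']=\mu_{t'}-\mu_t.\]
Thus $\mu_{t'}=\mu$ and $t'\in T_A$.
\end{proof}

\subsection{Proof of Thm. \ref{intro2}}
\begin{lem}\label{end}
For $t\in T_A$ and a compact metrizable space $X$, the map $\alpha\mapsto\alpha t$ induces a bijection $[X,\End(A)]\to[X,T]$.
\end{lem}
\begin{proof}
For $\alpha:X\to\End(A)$ we have $C(\alpha t)=(C\alpha\otimes\id_B)\circ Ct$, and likewise for $l$.
Therefore
\[\Delta_t[\alpha t]=\langle C\alpha\otimes\id_B,Cl\otimes\id_B\rangle_*(Ct)_*\omega=\sigma_{\mu_t}(\chi[\alpha]).\]
The maps $\Delta_t$, $\sigma_{\mu_t}$ and $\chi$ are bijective by Cor. \ref{delta}, by the choice of $t$, and by Thm. \ref{dad}.
\end{proof}

\begin{thm}\label{orbit}
We have $T_A=T_B$.
Write $T^\times$ for this nonempty space.
For $t\in T^\times$, the maps $\Aut(A)\ni\alpha\mapsto\alpha t\in T^\times$ and $\Aut(B)\ni\beta\mapsto\beta t\in T^\times$ are weak homotopy equivalences.
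\end{thm}
\begin{proof}
Take any $t\in T_A$ and $t'\in T_B$.
By Lem. \ref{end}, $t'$ is joined by a path to $\alpha t$ for some $\alpha\in\End(A)$.
By \eqref{nat} and \eqref{eqv},
\[\sigma_{\mu'_{t'}}=(\id_E\otimes\alpha)_*\circ\sigma_{\mu'_t}:KK(C_B,E)\to K_0(E\otimes A).\]
The left side is surjective.
Taking $E=\C$ and $E=S$, we see that $\alpha_*$ is surjective on $K_0(A)$ and $K_1(A)$.
These groups are finitely generated, so $\alpha_*$ is bijective.
By (K1) and (K2) we may therefore choose $\alpha\in\Aut(A)$, and then $t'\in T_A$.
Since $T_A\neq\emptyset$, this proves $T_B\subset T_A$, and symmetry gives equality.

The same argument shows that the orbit map $\Aut(A)\to T^\times$ is surjective on $\pi_0$.
By Thm. \ref{dad} and Lem. \ref{end}, it is injective on $[S^n,-]$ for $n\geq1$ and on $\pi_0$.
Let $\Aut_0$, $\End_0$ and $T_0$ be the path components of $\id_A$ in $\Aut(A)$, of $\id_A$ in $\End(A)$, and of $t$ in $T$.
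By Lem. \ref{end} for $S^n$ and for a point, a map $S^n\to T_0$ is homotopic to $\alpha t$ with $\alpha:S^n\to\End_0$.
We may deform $\alpha$ to a based map.
Then its class is invertible, because composition induces the group law of $\pi_n(\End(A),\id_A)$.
By Thm. \ref{dad}, $\alpha$ is homotopic to a map into $\Aut(A)$, and this map lands in $\Aut_0$ by injectivity on $\pi_0$.

Hence $[S^n,\Aut_0]\to[S^n,T_0]$ is bijective.
Both $\Aut_0$ and $T_0\cong U_0(A\otimes B)$ are homeomorphic to path connected groups, so these free homotopy sets are the homotopy groups.
Other base points are handled by left translation, since the orbit map is equivariant.
The statement for $B$ follows by symmetry.
\end{proof}

\section{Bundles of the reciprocal algebras}\label{bundles}
\subsection{Construction of the map $R_{A,B}$}\label{constr}
Put $G=\Aut(A)$ and $H=\Aut(B)$.
Let $EG\to BG$ and $EH\to BH$ be Milnor's universal bundles, written with left actions, and define
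\[W=(EG\times EH\times T^\times)/(G\times H).\]

\begin{thm}\label{main}
The projections $p_A:W\to BG$ and $p_B:W\to BH$ are weak homotopy equivalences.
Consequently, for every CW-complex $X$,
\[R_{A,B}=(p_B)_*\circ(p_A)_*^{-1}:[X,\BAut(A)]\to[X,\BAut(B)]\]
is a bijection, natural in $X$, with inverse $R_{B,A}$.
After choosing a base point of $W$, the same formula gives a bijection of based homotopy sets.
\end{thm}
\begin{proof}
The map $p_A$ is a fiber bundle with fiber $F=(EH\times T^\times)/H$, and $EH\times T^\times\to F$ is a principal $H$-bundle.
A fiber inclusion of the latter has the form $\beta\mapsto(\beta z,\beta t)$.
Since $EH$ is contractible, Thm. \ref{orbit} says that this inclusion is a weak homotopy equivalence.
The long exact sequence of homotopy groups shows that $F$ is weakly contractible.
Hence $p_A$ is a weak homotopy equivalence, and so is $p_B$ by symmetry.

A weak homotopy equivalence induces bijections on free and on based homotopy classes of maps from CW-complexes \cite[Prop. 4.22]{H}.
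These bijections commute with precomposition, which gives naturality.
Exchanging $A$ and $B$ preserves $W$ and exchanges $p_A$ and $p_B$, so $R_{B,A}=R_{A,B}^{-1}$.
\end{proof}

This completes the proof of Thm. \ref{intro}.

\subsection{Comparison with Sogabe's map}\label{comp}
Let $X$ be a finite CW-complex, and let $\mathcal A$ and $\mathcal B$ be locally trivial $C(X)$-algebras with fibers $A$ and $B$.
The space $W$ is the bundle over $BG\times BH$ with fiber $T^\times$.
Lifting the pair of classifying maps to $W$ therefore amounts to choosing a section of the associated $T^\times$-bundle over $X$.
This gives a symmetric description of the bijection.

\begin{cor}\label{descr}
We have $R_{A,B}[\mathcal A]=[\mathcal B]$ if and only if there is a unital embedding $\OO_2\to\mathcal A\otimes_{C(X)}\mathcal B$ which lies in $T^\times$ in every fiber.
\end{cor}

The map in \cite[Sec. 5.1]{S} is defined as follows.
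Let $C_{\mathcal A}$ be the mapping cone of $C(X)\to\mathcal A$, with evaluation $e:C_{\mathcal A}\to C(X)$.
Choose a $K_X$-dual $\mathcal D$ of $C_{\mathcal A}$, locally trivial with fiber $B\otimes\mathbb K$, and a duality class $\mu\in K_0(C_{\mathcal A}\otimes_{C(X)}\mathcal D)$.
Represent $(e\otimes\id)_*\mu$ by a full properly infinite projection $q\in\mathcal D$, and send $[\mathcal A]$ to $[q\mathcal Dq]$.
We use $KK_X$ only to compare with this definition.

\begin{prop}\label{compare}
If $R_{A,B}[\mathcal A]=[\mathcal B]$, then $\mathcal B\cong q\mathcal Dq$ as $C(X)$-algebras.
\end{prop}
\begin{proof}
An embedding $t$ as in Cor. \ref{descr} gives $\mu_t=(Ct)_*\omega\in K_0(C_{\mathcal A}\otimes_{C(X)}\mathcal B)$ with $(e\otimes\id)_*\mu_t=[1_{\mathcal B}]_0$.
By duality, $\mu_t=(I\otimes\kappa)_*\mu$ for some $\kappa\in KK_X(\mathcal D,\mathcal B)$, and hence $\kappa_*[q]_0=[1_{\mathcal B}]_0$.
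Both $\mu$ and $\mu_t$ are nondegenerate in each fiber, so each $\kappa_x$ is invertible by (K1) and the formula \eqref{nat}.
Two unital continuous $C(X)$-algebras with Kirchberg fibers over a finite dimensional $X$ are isomorphic whenever a fiberwise invertible $KK_X$-class between them preserves the class of the unit \cite[Thm. 1.1, Thm. 2.7]{D3}.
\end{proof}

\section{Homotopy groups of the automorphism groups}\label{hg}
This section is not needed for Thm. \ref{intro}.
It recovers the results of \cite[Thm. 1.2]{S}.
All Kirchberg algebras here are unital, satisfy the UCT and have finitely generated K-groups.
They are classified by $(K_0,[1]_0,K_1)$, and every such triple occurs \cite[Chap. 4, 8]{Ro}.

\begin{thm}[Sogabe]
\begin{enumerate}
\item Each $A$ has a reciprocal algebra $B$, unique up to isomorphism, and $B\not\sim_{KK}A$.
\item We have $\pi_i(\Aut(A))\cong\pi_i(\Aut(A'))$ for all $i\geq1$ exactly when $A'\cong A$ or $A'\cong B$.
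\item For compact metrizable $X$, the groups $[X,\Aut(A)]$ and $[X,\Aut(B)]$ are naturally anti-isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
1. For a unital $D$, let $N_D$ be the kernel of $\Z\to K_0(D)$, $1\mapsto[1_D]_0$.
The six-term sequence gives $K_0(C_D)\cong K_1(D)\oplus N_D$.
A UCT algebra with finitely generated K-groups has a UCT dual \cite{KS}.
So we can choose $B\sim_{KK}D(C_A)$ such that $[1_B]_0$ corresponds to $KK(e_A)\in K^0(C_A)$.
Then $K_1(C_B)\cong K^1(A)$ by \eqref{quot}, and the six-term sequence in K-homology gives $K^0(A)\cong K^1(C_A)\oplus N_B\cong K_0(C_B)$.
Hence $C_B\sim_{KK}D(A)$, and $B$ is reciprocal to $A$.

Any reciprocal algebra satisfies
\begin{equation}\label{det}
K_i(B)\cong K^i(C_A),\qquad K_0(B)/\langle[1_B]_0\rangle\cong K^1(A),
\end{equation}
so it is unique by Prop. \ref{group}.
By the UCT, $K^i$ has the rank of $K_i$ and the torsion of $K_{i+1}$.
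Thus $K^0(B)\cong K_0(C_A)\cong K_1(A)\oplus N_A$ and \eqref{det} give $\Tor K_1(A)\cong\Tor K_1(B)$ and
\[\rank K_1(A)+\rank N_A=\rank K_0(B)=\rank K_1(A)+1-\rank N_B.\]
So exactly one of the two unit classes has infinite order.
Name the pair so that it is $[1_A]_0$.
Then, for some $a,b\geq0$ and finite groups $F,F',L$,
\[K_0(A)=\Z^{a+1}\oplus F,\quad K_1(A)=\Z^b\oplus L,\quad K_0(B)=\Z^b\oplus F',\quad K_1(B)=\Z^a\oplus L,\]
and $F\cong F'/\langle[1_B]_0\rangle$ by \eqref{det}.
In particular $B\not\sim_{KK}A$.

2. By Thm. \ref{orbit} and (K3), both $\pi_i(\Aut(A))$ and $\pi_i(\Aut(B))$ are isomorphic to $\pi_i(U(A\otimes B))\cong K_{i+1}(A\otimes B)$ for $i\geq1$.
It remains to recover the pair from $K_*(A\otimes B)$.
By \eqref{det} and Prop. \ref{group}, it suffices to recover $a,b,F,F',L$.
The K\"unneth sequence splits here, since $A$ and $B$ are KK-equivalent to direct sums of algebras with a single, cyclic, K-group.
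Put $n=a+b$ and $d=a-b$.
The ranks $r_i$ of $K_i(A\otimes B)$ satisfy
\[r_0+r_1=n(n+1),\qquad r_1-r_0=d(d+1).\]
They determine $n$, and then $d$, because $d\equiv n \pmod 2$.

Fix a prime power $p^k$.
Let $x,y,z,c_i$ be the numbers of finite cyclic summands of order divisible by $p^k$ in the primary decompositions of $F,F',L,K_i(A\otimes B)$, respectively.
We have $y-x\in\{0,1\}$, since $p^{k-1}F$ is a quotient of $p^{k-1}F'$ by a cyclic group.
The K\"unneth formula gives
\begin{align*}
c_0&=(x+z)(y+z)+bx+(a+1)y+nz,\\
c_1&=(x+z)(y+z)+ax+by+(n+1)z.
\end{align*}
Therefore
\begin{align*}
2(c_0+c_1)+n(n+1)&=\bigl(2(x+z)+n+1\bigr)\bigl(2(y+z)+n\bigr),\\
c_0-c_1&=(d+1)(y+z)-d(x+z)-2z.
\end{align*}
The factors in the first line are consecutive nonnegative integers, so their product determines them, and parity tells them apart.
This gives $x+z$ and $y+z$, and the second line gives $z$.
As $p^k$ varies, we recover $F$, $F'$ and $L$.

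3. Fix $t\in T^\times$.
By Lem. \ref{end} for $A$ and for $B$, the relation $\alpha t\simeq\beta t$ defines a natural bijection $[X,\End(A)]\to[X,\End(B)]$ preserving the identity.
If $\alpha_it\simeq\beta_it$ for $i=1,2$, then
\[\alpha_1\alpha_2t\simeq\alpha_1\beta_2t=\beta_2\alpha_1t\simeq\beta_2\beta_1t.\]
So this bijection reverses products.
Restrict it to invertible elements and use Thm. \ref{dad}.
\end{proof}

\section{Appendix}
We use Bass's lemma for a finite ring $R$: if $a\in R$ and a left ideal $J$ satisfy $Ra+J=R$, then $a+J$ contains a unit \cite[Lem. 6.4]{Ba}.
The first half of the proof below is in the spirit of Kaplansky's description of orbits in $p$-groups by heights.

\begin{proof}[Proof of Prop. \ref{group}]
Let $Q\cong G/\langle g_i\rangle$.
The order of $g_i$ in $G/mG$ is $|G/mG|/|Q/mQ|$.
Hence
\begin{equation}\label{ord}
g_1\text{ and }g_2\text{ have the same order in }G/mG\text{ for every }m\geq1.
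\end{equation}
Write $G=F\oplus\Z^r$ with $F$ finite.
Applying an automorphism of $\Z^r$ to each element, we may assume $g_i=(f_i,n_i\epsilon)$, where $\epsilon$ is the first basis vector and $n_i\geq0$.
(If $r=0$, take $n_i=0$.)
For sufficiently divisible $m$, the order of $g_i$ in $G/mG$ is $m/n_i$ if $n_i>0$, and at most $|F|$ if $n_i=0$.
So \eqref{ord} gives $n_1=n_2=:n$.

Decompose $F$ into cyclic groups, and let $c$ be the coordinate of $f_2$ in a summand $\Z/m$.
The order of $c$ divides that of $g_2$ in $G/mG$, hence that of $g_1$ by \eqref{ord}.
Since $\Z/m$ is injective as a module over itself, some homomorphism $G/mG\to\Z/m$ sends $g_1$ to $c$.
Together these maps give a homomorphism $G\to F$ sending $g_1$ to $f_2$.
Thus $f_2\in Rf_1+nF$, where $R$ is the finite ring $\End(F)$.

By symmetry, the classes $\bar f_i$ in the $R$-module $F/nF$ satisfy $\bar f_2=a\bar f_1$ and $\bar f_1=b\bar f_2$ for some $a,b\in R$.
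The annihilator $J$ of $\bar f_1$ contains $1-ba$, so $Ra+J=R$.
Bass's lemma gives a unit $\theta\in a+J$, and then $f_2=\theta f_1+nf$ for some $f\in F$.
The automorphism of $G$ which is $\theta$ on $F$, sends $\epsilon$ to $f+\epsilon$, and fixes the other basis vectors takes $g_1$ to $g_2$.
\end{proof}

\end{document}
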